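\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ts}{\theta_n^\star}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}

\title[The perturbation bound for Subsampling MCMC]{A Short Proof of the Perturbation Bound for Subsampling MCMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subsampling MCMC estimates the likelihood of $n$ observations from $m$ of them and targets a perturbed posterior. The main theorem of Quiroz, Kohn, Villani and Tran states that the resulting error is $O(n^{-1}m^{-2})$, both in total variation and for posterior expectations. We derive these bounds from two elementary inequalities. We also show that the theorem is false as printed, because its assumptions do not control the estimator far from the posterior mode. We therefore prove it with an added tail condition, which we show to be necessary as well as sufficient. No added condition is needed if the exact likelihood is used outside a fixed ball around the mode.
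\end{abstract}

\maketitle

\section{Introduction}

Each iteration of the Metropolis--Hastings algorithm requires a pass through the data, which is expensive when the number of observations $n$ is large. A cheaper alternative is to estimate the likelihood from a random subsample of size $m$. It is then important to know how much the target distribution changes.

\subsection*{Subsampling MCMC}
A pseudo-marginal sampler \citep{beaumont,andrieu} targets the posterior obtained by replacing the likelihood with the expectation of its estimator. \citet{qkvt}, henceforth QKVT, build such an estimator from the Taylor control variates of \citet{bardenet} and the bias correction of \citet{ceperley}. Their Theorem~1 states that the error in the target is $O(n^{-1}m^{-2})$. Their proof splits the log of the estimator into three terms, expands the moment generating function of each, and recombines the terms by two applications of H\"older's inequality. It then integrates the result by a Laplace argument that relies on a lemma of \citet{chen}. We know of no other proof; later articles quote the result \citep{salomone,quiroz26}.

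\subsection*{The role of the tails}
The expansions in QKVT are derived for one parameter value at a time, and need the Taylor remainders to be small compared with $m/n$. They are then integrated over the whole parameter space with a single constant. This step cannot be repaired under the stated assumptions. Section~\ref{sec:logistic} gives a logistic regression that satisfies all of them and whose perturbed posterior is improper. Making the parameter space compact does not save the theorem. Thus we do not prove the statement as printed, and no proof of it exists.

\subsection*{Our contribution}
We prove both bounds of QKVT, at the same rate and with no restriction on $m$, under a tail condition that is necessary and sufficient. Our proof therefore covers every case in which their theorem is true. It has two ingredients.

First, the ratio of the estimated to the true likelihood is a product of $m$ independent factors $\exp(X_j-X_j^2/2)$, times a correction that is easy to bound. Each factor has mean one up to a cubic term. This gives an explicit bound on the bias for all $m$, $n$ and parameter values. Second, comparing the posterior density at a point with its value halfway to the mode gives an exponential moment bound, without estimating the normalizing constant. These two steps replace the three expansions, their recombination and the Laplace argument. The proofs quote no result from the literature.

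\subsection*{Related approaches}
The function $\exp(x-x^2/2)$ and its cubic remainder are familiar from the theory of self-normalized sums; see \citet{bercu}, \citet{shao} and \citet[Lemma~A.12]{ramdas}. Comparing a density with its dilate is a standard device in convex geometry. Our correction factor is the third term in the decomposition of QKVT, and our passage from likelihoods to posteriors is essentially theirs. What we change is to keep their first two terms together, so that the true variance of the estimator never enters. The idea of returning to the exact likelihood in the tails comes from \citet{cornish}, who use it in a different sampler.

Two recent articles bound the error of other estimators. \citet{lu} treat a signed estimator using cumulant expansions that are uniform in the parameter. \citet{zhao} treat truncated first order control variates on a compact parameter space.

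\subsection*{Article outline}
Section~\ref{sec:estimator} defines the estimator and bounds its bias. Section~\ref{sec:perturbation} states the theorem and some cases in which its tail condition holds. Section~\ref{sec:logistic} gives the counterexample. The supplement contains the proofs (Section~\ref{app:proofs}) and checks the assumptions for the counterexample (Section~\ref{app:check}). Numbered results of QKVT refer to the arXiv version.

\section{The Likelihood Estimator}\label{sec:estimator}

\subsection{Subsampling with parameter expanded control variates}
The data are treated as fixed. The parameter $\theta$ ranges over $\Theta\subseteq\mathbb R^p$, which we take to be convex so that Taylor's theorem applies along segments, as it must in QKVT. Write $L(\theta)=\exp(\sum_{i=1}^n\ell_i(\theta))$ for the likelihood, $\pi$ for the posterior density and $\ts$ for a posterior mode. We mostly suppress dependence on $m$, $n$ and $\theta$.

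Let $q_i$ be the second order Taylor polynomial of $\ell_i$ at $\ts$, and put $d_i=\ell_i-q_i$. Draw $u_1,\dots,u_m$ independently and uniformly from $\{1,\dots,n\}$. The estimator of QKVT is
\begin{equation}\label{eq:estimator}
\wh L=\exp\Big(\sum_{i=1}^nq_i+n\wh\mu-\frac{n^2}{2m}\wh\sigma^2\Big),\quad
\wh\mu=\frac1m\sum_{j=1}^md_{u_j},\quad
\wh\sigma^2=\frac1m\sum_{j=1}^m(d_{u_j}-\wh\mu)^2 .
\end{equation}
The sampler targets the perturbed posterior
\[
\ov\pi=\frac{R\,\pi}{Z},\qquad\text{where}\quad R(\theta)=\frac{\E[\wh L(\theta)]}{L(\theta)}\quad\text{and}\quad Z=\int_\Theta R\,\pi\,d\theta,
\]
provided that $Z$ is finite.

\subsection{The bias of the estimator}
Define $b(\theta)=2n\max_i|d_i(\theta)|$, which is $na_n(\theta)$ in the notation of QKVT.

\begin{lemma}\label{lem:bias}
For all $m,n\ge1$ and all $\theta\in\Theta$,
\[
|R-1|\le\frac{b^2(1+b)\,e^{b}}{2m^2}.
\]
\end{lemma}

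The size of $b$ is governed by Assumption~1 of QKVT.

\begin{ass}\label{ass:third}
Each $\ell_i$ is three times differentiable, and the third order partial derivatives are bounded uniformly in $i$ and $\theta\in\Theta$.
\end{ass}

By Taylor's theorem, there is then a constant $K>0$ such that
\begin{equation}\label{eq:taylor}
b(\theta)\le Kn\|\theta-\ts\|^3,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. In particular, if $\Theta$ is bounded and $n$ is fixed, Lemma~\ref{lem:bias} gives $R=1+O(m^{-2})$ uniformly in $\theta$.

\section{Perturbation Analysis}\label{sec:perturbation}

\subsection{The error in the perturbed posterior}
Let $\Delta_n(\theta)$ be the Hessian of $\log\pi$ and $\Sigma_n=(-\Delta_n(\ts))^{-1}$, and put
\[
r(\theta)=\|\Sigma_n^{-1/2}(\theta-\ts)\|,\qquad H_\delta=\{\theta\in\Theta:\|\theta-\ts\|\le\delta\}.
\]
We use Assumption~2 of QKVT, which goes back to \citet{chen}. Matrix inequalities are inequalities between quadratic forms.

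\begin{ass}\label{ass:chen}
The posteriors have the following properties.
\begin{itemize}
\item[(A1)] The gradient of $\log\pi$ vanishes at $\ts$.
\item[(A2)] $\Sigma_n$ exists and is positive definite.
\item[(A3)] $\|\Sigma_n\|_2=O(n^{-1})$.
\item[(A4)] To each $\epsilon>0$ corresponds a $\delta>0$ such that, for all large $n$, $\Delta_n$ exists on $H_\delta$ and
$-A(\epsilon)\le\Delta_n(\theta)\Delta_n(\ts)^{-1}-I\le A(\epsilon)$ there. The matrices $A(\epsilon)$ are positive semidefinite and tend to zero with $\epsilon$.
\item[(A5)] To each $\delta>0$ correspond $c,\kappa>0$ such that, for all large $n$, $\pi(\theta)<\pi(\ts)\exp(-c\,r(\theta)^{2\kappa})$ on $\Theta\setminus H_\delta$.
\end{itemize}
\end{ass}

In the theorem, $m=m(n)\ge1$ is an arbitrary sequence and $n\to\infty$. Each bound includes the assertion that the quantities in it exist for large $n$.

\begin{thm}\label{thm:main}
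Let Assumptions~\ref{ass:third} and~\ref{ass:chen} hold, and let $H=H_\delta$ for any sufficiently small fixed $\delta>0$. There is a constant $C$ such that, for all large $n$ and all $m\ge1$,
\begin{equation}\label{eq:local}
\Big(\int_H(R-1)^2\,\pi\,d\theta\Big)^{1/2}\le\frac{C}{nm^2}.
\end{equation}
Moreover, the following hold, and continue to hold if $\wh L$ is replaced outside $H$ by any other nonnegative estimator.
\begin{enumerate}
\item We have
\[
\int_\Theta|\ov\pi-\pi|\,d\theta=O\Big(\frac1{nm^2}\Big)
\]
if and only if
\begin{equation}\label{eq:tail1}
\int_{\Theta\setminus H}|R-1|\,\pi\,d\theta=O\Big(\frac1{nm^2}\Big).
\end{equation}
\item Suppose that \eqref{eq:tail1} holds and that $\limsup\E_\pi[h^2]<\infty$. Then
\[
\big|\E_{\ov\pi}[h]-\E_\pi[h]\big|=O\Big(\frac1{nm^2}\Big)
\]
if and only if
\begin{equation}\label{eq:tail2}
\int_{\Theta\setminus H}h\,(R-1)\,\pi\,d\theta=O\Big(\frac1{nm^2}\Big).
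\end{equation}
\end{enumerate}
\end{thm}

The proof is in Section~\ref{app:proofs}. Theorem~1 of QKVT consists of the first bound in (i) and the first bound in (ii), asserted without \eqref{eq:tail1} and \eqref{eq:tail2}.

\subsection{Verifying the tail condition}
The tail conditions are empty when $\Theta=H$. The next result gives four more situations in which they hold. The first two leave the estimator unchanged, and the last two add no assumption on the model.

\begin{corollary}\label{cor:cases}
Let Assumptions~\ref{ass:third} and~\ref{ass:chen} hold. Suppose that one of the following is true on $\Theta\setminus H$ for all large $n$.
\begin{enumerate}
\item $b(\theta)\le\gamma\log\big(\pi(\ts)/\pi(\theta)\big)$ for a constant $0<\gamma<1/2$.
\item $|R-1|\le M b^2/m^2$ for a constant $M$.
\item $\wh L$ is replaced by the exact likelihood $L$.
\item $\wh L$ is replaced by $0$, so that proposals outside $H$ are rejected, and $m\le n$.
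\end{enumerate}
Then $\int_\Theta|\ov\pi-\pi|\,d\theta$ and $|\E_{\ov\pi}[h]-\E_\pi[h]|$ are both $O(n^{-1}m^{-2})$, for every $h$ with $\limsup\E_\pi[h^2]<\infty$.
\end{corollary}

Case (ii) is the uniform inequality that QKVT integrate, so the corollary contains all that their argument gives when that step is valid. Case (i) can be checked from the model alone and allows unbounded $\Theta$. For example, suppose that $-\Delta_n\ge\lambda nI$ on $\Theta$, and that the Hessian of each $\ell_i$ stays within $\varepsilon<\lambda/4$ of its value at $\ts$ in operator norm. Then $b\le n\varepsilon\|\theta-\ts\|^2$, and case (i) holds with $\gamma=2\varepsilon/\lambda$.

\section{Application to Logistic Regression}\label{sec:logistic}

If all sampled observations have the same remainder $d_i$, then $\wh\sigma^2=0$ and the bias correction in \eqref{eq:estimator} vanishes. This event is rare, but far from the mode it can dominate $\E[\wh L]$.

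\subsection{A counterexample}
Take the model and prior used in the applications of QKVT, with $p=1$:
\[
\Pr(y_i=1\mid x_i,\theta)=\frac1{1+e^{x_i\theta}},\qquad\theta\sim\mathcal N(0,10).
\]
Let $n$ run through the multiples of $4$, and let $(x_i,y_i)$ take each of the values $(0,0)$, $(0,1)$, $(2,0)$ and $(2,1)$ exactly $n/4$ times.

\begin{prop}\label{prop:counter}
Assumptions~\ref{ass:third} and~\ref{ass:chen} hold for this model, both on $\Theta=\mathbb R$ and with the prior truncated to $\Theta=[-6,6]$. However, for the estimator \eqref{eq:estimator}:
\begin{enumerate}
\item If $\Theta=\mathbb R$, then $Z=\infty$ for all $m$ and $n$.
\item If $\Theta=[-6,6]$ and $m\le n$, then $\ov\pi([-1,1])\to0$ while $\pi([-1,1])\to1$. In particular, $\int_\Theta|\ov\pi-\pi|\,d\theta\to2$.
\end{enumerate}
\end{prop}

Both parts of Theorem~1 of QKVT thus fail, the second with $h$ the indicator of $[-1,1]$.

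\subsection{General covariates}
The special design only simplifies the arithmetic.

\begin{prop}\label{prop:general}
Consider any logistic regression on $\Theta=\mathbb R^p$ with $p\ge2$ and prior $\mathcal N(0,\tau I)$. If $\operatorname{tr}\Sigma_n<\tau(p-1)$, which under (A3) is true for all large $n$, then $Z=\infty$ for every $m$.
\end{prop}

These results concern the target distribution and do not contradict the simulations reported by QKVT. Until it first proposes a point outside $H$, a chain started in $H$ coincides with the sampler in case (iv) of Corollary~\ref{cor:cases}, whose target does have the stated accuracy.

\section{Conclusions and Future Research}

The rate $O(n^{-1}m^{-2})$ follows from a factorization of the likelihood estimator and a change of variables in the posterior. Under the assumptions of QKVT it always holds on a fixed ball around the mode, and it holds globally exactly when the tail conditions of Theorem~\ref{thm:main} do. These conditions can fail in standard models, but a small change to the sampler enforces them. It would be useful to bound the time that the unmodified chain takes to leave the ball, which we have not attempted.

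\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\textsc{Supplement}\end{center}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Let $\mu=n^{-1}\sum_id_i$ and $X_j=(n/m)(d_{u_j}-\mu)$. The $X_j$ are iid with mean zero and $|X_j|\le b/m$. Put $S=\sum_jX_j$. Then $n(\wh\mu-\mu)=S$ and $n^2\wh\sigma^2/m=\sum_jX_j^2-S^2/m$, so that
\[
W:=\frac{\wh L}{L}=e^{S^2/(2m)}\prod_{j=1}^mf(X_j),\qquad f(x)=e^{x-x^2/2}.
\]
Since $\wh\sigma^2\ge0$, we have $W\le e^S\le e^b$. Hence
\[
0\le W-\prod_{j=1}^mf(X_j)=W\big(1-e^{-S^2/(2m)}\big)\le\frac{e^bS^2}{2m}.
\]
Take expectations, and write $\rho=\E[f(X_1)]$. Because $\E[S^2]\le b^2/m$,
\begin{equation}\label{eq:first}
0\le R-\rho^m\le\frac{b^2e^b}{2m^2}.
\end{equation}
Next, $f''(x)=x(x-2)f(x)$. With $y=x-1$,
\[
|x-2|f(x)\le\sqrt e\,(|y|+1)e^{-y^2/2}\le1+\sqrt e<3 .
\]
Thus $|f''(x)|\le3|x|$, and $|f(x)-1-x|\le|x|^3/2$ for all real $x$. It follows that $|\rho-1|\le b^3/(2m^3)$. As $0<\rho\le e^{b/m}$,
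\begin{equation}\label{eq:second}
|\rho^m-1|\le m\,|\rho-1|\,e^b\le\frac{b^3e^b}{2m^2}.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} proves the lemma.
\end{proof}

From now on $n$ is large, and $C$ denotes constants that do not depend on $\theta$, $m$ or $n$. By (A3) there is a constant $\Lambda>0$ with
\begin{equation}\label{eq:scale}
n\|\theta-\ts\|^2\le\Lambda\,r(\theta)^2 .
\end{equation}

\begin{lemma}\label{lem:moment}
Under (A1), (A2) and (A4), there is a $\delta_0>0$ such that, for all large $n$,
\[
\int_{H_{\delta_0}}e^{r^2/16}\,\pi\,d\theta\le2^p .
\]
\end{lemma}

\begin{proof}
Choose $\epsilon$ with $A(\epsilon)\le I/2$, and let $\delta_0$ be the radius given by (A4). For $\theta\in H_{\delta_0}$, the matrix $\Delta_n(\theta)\Delta_n(\ts)^{-1}$ is similar to the symmetric matrix $-\Sigma_n^{1/2}\Delta_n(\theta)\Sigma_n^{1/2}$. Applying (A4) to its real eigenvectors shows that the common eigenvalues lie in $[1/2,3/2]$. Taylor's theorem and (A1) then give
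\begin{equation}\label{eq:sandwich}
\pi(\ts)\,e^{-3r^2/4}\le\pi(\theta)\le\pi(\ts)\,e^{-r^2/4}\qquad\text{on }H_{\delta_0}.
\end{equation}
The midpoint $\theta'=(\theta+\ts)/2$ also lies in $H_{\delta_0}$, and $r(\theta')=r(\theta)/2$. Using the upper bound at $\theta$ and the lower bound at $\theta'$,
\[
e^{r(\theta)^2/16}\,\pi(\theta)\le\pi(\ts)\,e^{-3r(\theta)^2/16}\le\pi(\theta').
\]
Now integrate, noting that $d\theta=2^p\,d\theta'$ and that $\pi$ is a probability density.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Write $\eta=1/(nm^2)$, and fix any $\delta\le\min\{\delta_0,\,1/(64K\Lambda)\}$.

\begin{proof}[Proof of \eqref{eq:local}]
By \eqref{eq:taylor} and \eqref{eq:scale},
\begin{equation}\label{eq:b}
b\le K\Lambda\,\|\theta-\ts\|\,r^2\le K\Lambda^{3/2}\,r^3/\sqrt n .
\end{equation}
On $H$ we therefore have both $b\le r^2/64$ and $b^2\le Cr^6/n$. Lemma~\ref{lem:bias} gives
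\[
|R-1|\le C\eta\,r^6(1+r^2)\,e^{r^2/64}\le C\eta\,e^{r^2/32}\qquad\text{on }H.
\]
Square this and apply Lemma~\ref{lem:moment}.
\end{proof}

\begin{proof}[Proof of sufficiency in (i), and of (ii)]
By \eqref{eq:local} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\int_H|h|\,|R-1|\,\pi\,d\theta=O(\eta)\qquad\text{whenever }\limsup\E_\pi[h^2]<\infty .
\end{equation}
Assume \eqref{eq:tail1}. Taking $h=1$ in \eqref{eq:cs} gives $|Z-1|\le\int_\Theta|R-1|\,\pi\,d\theta=O(\eta)$, so $Z\to1$. The identity
\begin{equation}\label{eq:identity}
Z(\ov\pi-\pi)=(R-1)\pi-(Z-1)\pi
\end{equation}
then yields $\int_\Theta|\ov\pi-\pi|\,d\theta=O(\eta)$. Multiplying \eqref{eq:identity} by $h$, integrating, and using \eqref{eq:cs} gives
\[
Z\big(\E_{\ov\pi}[h]-\E_\pi[h]\big)=\int_{\Theta\setminus H}h\,(R-1)\,\pi\,d\theta+O(\eta),
\]
where either side exists if the other does. This proves both directions of (ii).
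\end{proof}

This completes the proof of the error bounds. The converse in (i) and the corollary need one more fact, which is our only use of (A5).

\begin{lemma}\label{lem:tail}
Under Assumption~\ref{ass:chen}, for all fixed $\delta>0$, $0\le\beta<1$ and $k>0$,
\[
\int_{\Theta\setminus H_\delta}\pi(\ts)^{\beta}\,\pi(\theta)^{1-\beta}\,d\theta=O(n^{-k}).
\]
In particular, $\pi(H_\delta)\to1$.
\end{lemma}

\begin{proof}
Let $V(t)$ be the volume of $\{\theta\in\Theta:r\le t\}$. By \eqref{eq:scale}, the set $\{\theta\in\Theta:r\le1\}$ lies in $H_{\delta_0}$ for large $n$, so \eqref{eq:sandwich} gives $\pi(\ts)V(1)\le e^{3/4}$. By convexity, $V(t)\le t^pV(1)$ for $t\ge1$. Outside $H_\delta$ we have $r>\delta\sqrt{n/\Lambda}$. Applying (A5) on the shells $j-1<r\le j$ bounds the integral by
\[
e^{3/4}\sum_{j>\delta\sqrt{n/\Lambda}}j^p\exp\big(-(1-\beta)\,c\,(j-1)^{2\kappa}\big)=O(n^{-k}).\qedhere
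\]
\end{proof}

\begin{proof}[Proof of necessity in (i)]
Suppose that $Z$ is finite and $D:=\int_\Theta|\ov\pi-\pi|\,d\theta=O(\eta)$. Integrating \eqref{eq:identity} over $H$ and using \eqref{eq:cs},
\[
|Z-1|\,\pi(H)\le ZD+O(\eta)\le|Z-1|\,D+O(\eta).
\]
Since $\pi(H)\to1$ and $D\to0$, we obtain $Z-1=O(\eta)$. By \eqref{eq:identity} again, $\int_\Theta|R-1|\,\pi\,d\theta\le ZD+|Z-1|=O(\eta)$, which implies \eqref{eq:tail1}.
\end{proof}

The proof of the theorem used the form of $\wh L$ only on $H$, as its statement requires.

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
By the Cauchy--Schwarz inequality, \eqref{eq:tail1} and \eqref{eq:tail2} both follow from $\int_{\Theta\setminus H}(R-1)^2\pi\,d\theta=O(\eta^2)$. By Lemma~\ref{lem:tail} with $k=6$, it is enough to find $0\le\beta<1$ such that
\[
(R-1)^2\le\frac{Cn^4}{m^4}\Big(\frac{\pi(\ts)}{\pi(\theta)}\Big)^{\beta}\qquad\text{on }\Theta\setminus H.
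\]
In case (i), take $2\gamma<\beta<1$; Lemma~\ref{lem:bias} gives $(R-1)^2\le Cm^{-4}e^{\beta b/\gamma}$, which suffices. In case (ii), \eqref{eq:b} gives $(R-1)^2\le Cm^{-4}r^{12}$, and (A5) gives $r^{12}\le C(\pi(\ts)/\pi(\theta))^{1/2}$. In case (iii), $R=1$. In case (iv), $(R-1)^2=1\le n^4/m^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Section~\ref{app:check} verifies the assumptions and shows that $\ts=0$. Let $g(\theta)=\log\cosh\theta$, so that $0\le g(\theta)\le|\theta|$ and $g(\theta)\le\theta^2/2$. We have
\begin{equation}\label{eq:logistic}
\ell_i(\theta)=(\tfrac12-y_i)\,x_i\theta-\log2-g(x_i\theta/2).
\end{equation}
Hence $\sum_iq_i=-n\log2-n\theta^2/4$. Also, $d_i=0$ when $x_i=0$, and $d_i=\theta^2/2-g(\theta)\ge0$ when $x_i=2$. It follows from \eqref{eq:estimator} that
\[
\wh L(\theta)\le U(\theta):=2^{-n}\exp\big(n\{\theta^2/4-g(\theta)\}\big).
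\]
Equality holds when every sampled observation has $x_i=2$, an event of probability $2^{-m}$. Therefore
\[
2^{-m}U(\theta)\le\E[\wh L(\theta)]\le U(\theta).
\]
Since $n/4>1/20$, the function $U(\theta)e^{-\theta^2/20}$ is not integrable on $\mathbb R$. This proves (i).

For (ii), note that $\theta^2/4-g(\theta)$ is at most $1/4$ on $[-1,1]$ and at least $5/4$ on $[5,6]$. The prior density is bounded above and away from zero on $[-6,6]$, so for $m\le n$,
\[
\ov\pi([-1,1])\le\frac{\ov\pi([-1,1])}{\ov\pi([5,6])}\le C\,2^me^{-n}\le C(2/e)^n\to0 .
\]
On the other hand, $\pi([-1,1])\to1$ by Lemma~\ref{lem:tail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $J_i$ be the negative Hessian of $\ell_i$ at $\ts$. It is positive semidefinite of rank at most one, and $\Sigma_n^{-1}=\sum_iJ_i+I/\tau$. Thus
\[
\sum_{i=1}^n\operatorname{tr}(\Sigma_nJ_i)=p-\operatorname{tr}(\Sigma_n)/\tau>1,
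\]
and some $i$ has $n\operatorname{tr}(\Sigma_nJ_i)>1$. As $J_i$ has rank one, $n\Sigma_n^{1/2}J_i\Sigma_n^{1/2}$ has an eigenvalue greater than one, so $nJ_i-\Sigma_n^{-1}$ has a positive eigenvalue. With probability $n^{-m}$ we have $u_1=\dots=u_m=i$, and then $\log\wh L=\sum_kq_k-nq_i+n\ell_i$. Put $v=\theta-\ts$ and keep $n$ fixed. Because $\ell_i$ is Lipschitz, the sum of $\log\wh L$ and the log prior density is, on this event,
\[
\tfrac12\,v^T(nJ_i-\Sigma_n^{-1})\,v+O(1+\|v\|).
\]
This tends to infinity as $\|v\|\to\infty$ within some open cone, so $Z=\infty$.
\end{proof}

\section{Checking the Assumptions for the Counterexample}\label{app:check}

The following applies to both choices of $\Theta$ in Proposition~\ref{prop:counter}. Assumption~\ref{ass:third} follows from \eqref{eq:logistic}, since $|g'''|=2\,|\tanh|\operatorname{sech}^2\le2$. The linear terms in \eqref{eq:logistic} sum to zero, so
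\[
\log\frac{\pi(\theta)}{\pi(0)}=-\frac n2\,g(\theta)-\frac{\theta^2}{20},\qquad
\Delta_n(\theta)=-\frac n2\operatorname{sech}^2\theta-\frac1{10}.
\]
Hence $\ts=0$ and $\Sigma_n=(n/2+1/10)^{-1}$, which gives (A1)--(A3). The ratio $\Delta_n(\theta)/\Delta_n(0)$ lies in $[\operatorname{sech}^2\theta,1]$, which gives (A4). Finally, $g$ is convex and even with $g(0)=0$, so $g(\theta)\ge c|\theta|$ for $|\theta|>\delta$, where $c=g(\delta)/\delta$. For $n\ge4$ we have $r(\theta)=|\theta|\sqrt{n/2+1/10}\le n|\theta|/2$. Thus $\pi(\theta)<\pi(0)\,e^{-c\,r(\theta)}$ for $|\theta|>\delta$, and (A5) holds with $\kappa=1/2$.

\end{document}
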